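\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\mon}{\vec{H}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Wg}{\operatorname{Wg}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Heat Flow and the BGW and HCIZ Integrals]{Heat Flow and the Topological Expansion of the BGW and HCIZ Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}


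\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}
This paper gives a short proof of the topological expansion of the Br\'ezin--Gross--Witten (BGW) integral
\begin{equation}
\label{eqn:BGW}
I_N^{(1)} = \int_{\U(N)} e^{\sqrt{z}N \Tr(AU + BU^{-1})} \dd U
\end{equation}
and the Harish-Chandra/Itzykson--Zuber (HCIZ) integral
\begin{equation}
\label{eqn:HCIZ}
I_N^{(2)} = \int_{\U(N)} e^{zN \Tr AUBU^{-1}} \dd U,
\end{equation}
where the coupling $z$ and the matrices $A,B$ are complex and Haar measure has total mass one. As in \cite{Novak}, we drop the superscript from $I_N^{(m)}$ in statements that apply to both integrals.

The topological expansion conjecture says that if $z$ is small and the spectra are bounded, independently of $N$, then $F_N=\log I_N$ exists and has a uniform asymptotic expansion
\begin{equation}
F_N \sim \sum_{g=0}^\infty N^{2-2g}F_{Ng}, \qquad N \to \infty,
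\end{equation}
in which $F_{Ng}$ counts branched covers of the sphere of genus $g$. Its precise form is the main theorem of Novak's paper \cite{Novak}. We prove that theorem, with explicit constants, as Theorem \ref{thm:Main} below.

The difficulty is that the integrands oscillate, so $I_N$ might have zeros approaching $z=0$ as $N$ grows. We exclude this by a maximum principle for the heat equation on a neighborhood of $\SU(N)$ in $\SL_N(\C)$. The rest follows from Cauchy's estimate and the classical formula for the first $N$ Taylor coefficients of $I_N$.

\subsection{Background}
The integrals \eqref{eqn:BGW} and \eqref{eqn:HCIZ} take their names from \cite{BG,GW} and \cite{HC,IZ}. For positive integrands, the leading asymptotics of the HCIZ integral were found by Guionnet and Zeitouni \cite{GZ}. Small real perturbations of Haar measure were treated through Schwinger--Dyson equations, to leading order in \cite{CGM} and to all orders in \cite{GN,Buc}.

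For complex parameters, Collins \cite{Collins} proved the convergence of each Taylor coefficient of $N^{-2}F_N^{(2)}$. Goulden, Guay-Paquet and Novak \cite{GGN3} expressed the first $N$ coefficients through monotone Hurwitz numbers, and reduced the convergence of $N^{-2}F_N^{(2)}$ itself to the existence of a zero-free disc independent of $N$. Section \ref{sec:Finite} reproduces their computation, together with its BGW counterpart from \cite{Novak2020,Novak}.

The closest earlier work is that of Novak \cite{Novak2020,Novak}. The argument of \cite{Novak} divides $I_N$ by the exponential of the expected expansion and estimates on the order of $N^2$ Taylor coefficients of the quotient. It uses summability results for monotone Hurwitz numbers \cite{GGN5}, which rest on the exact formulas of \cite{GGN1,GGN2}, and it also needs their large genus asymptotics. For degrees $d>N$, where the $1/N$ expansion of the coefficients diverges, it appeals to concentration of the Plancherel measure. That step is described in general and worked out in special cases.

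Our proof uses none of these ingredients. We never compute a Taylor coefficient of degree $d>N$, and the one estimate for Hurwitz numbers that we need is deduced from the absence of zeros. The outside results used are the Weingarten formula with Jucys's factorization, the Riemann--Hurwitz and exponential formulas, and the basic properties of the heat kernel of a compact group.

Several known ideas lie behind Section \ref{sec:All}. The holomorphic extension of heat flow from a compact group to its complexification was studied by Hall \cite{Hall}. Passing to the logarithmic derivative of a solution is the Hopf--Cole transformation \cite{Hopf}. Positive curvature dominating a small drift is the mechanism of Bakry and \'Emery \cite{BE}, applied to $\SU(N)$ with real actions in \cite{SZZ}. Confining a diffusion with complex drift to a strip is a known criterion for the validity of the complex Langevin method \cite{Parisi,AGS}. Treating the center of $\U(N)$ separately, because it carries no curvature, is also familiar \cite{MM}. We have not found the resulting zero-free theorem, Theorem \ref{thm:ZeroFree}, in the literature.

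\subsection{Result}
The integral $I_N^{(2)}$ depends only on $z$ and the eigenvalues $a_1,\dots,a_N$ of $A$ and $b_1,\dots,b_N$ of $B$. The integral $I_N^{(1)}$ depends only on $z$ and the eigenvalues of $AB$, which in that case we call $a_1,\dots,a_N$. So $I_N^{(m)}$ is an entire function on $\C^{mN+1}$. Let $\D_N(\delta)$ be the closed polydisc on which $|z| \leq \delta$ and all eigenvalues have modulus at most one, and let $\|\cdot\|_\delta$ be the sup norm there. For a function of the eigenvalues alone, $\|\cdot\|$ is the sup norm on the closed unit polydisc.

For a partition $\alpha \vdash d$ with $\ell(\alpha)$ parts, put $p_\alpha(a) = \prod_i \sum_j a_j^{\alpha_i}$. Let $\mon_g(\alpha)$ and $\mon_g(\alpha,\beta)$ be the connected monotone single and double Hurwitz numbers, whose definition is recalled in Section \ref{sec:Finite}. Define
\begin{equation}
\label{eqn:Fg}
\begin{split}
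F_{Ng}^{(1)d} &= \sum_{\alpha \vdash d} \frac{p_\alpha(a)}{N^{\ell(\alpha)}} (-1)^{\ell(\alpha)+d} \mon_g(\alpha), \\
F_{Ng}^{(2)d} &= \sum_{\alpha,\beta \vdash d} \frac{p_\alpha(a)}{N^{\ell(\alpha)}} \frac{p_\beta(b)}{N^{\ell(\beta)}} (-1)^{\ell(\alpha)+\ell(\beta)} \mon_g(\alpha,\beta),
\end{split}
\end{equation}
and $F_{Ng} = \sum_{d \geq 1} \frac{z^d}{d!} F_{Ng}^d$. Here $d$ is an index on $F$, not a power.

\begin{thm}
\label{thm:Main}
Let $\varepsilon = 10^{-5}$. For every $N \geq 1$, the integral $I_N$ has no zeros on $\D_N(\varepsilon)$. Its logarithm $F_N$, normalized to vanish at $z=0$, and all the series $F_{Ng}$ are holomorphic on a neighborhood of $\D_N(\varepsilon)$, and $\|F_{Ng}\|_\varepsilon \leq (2g)!$. For all $N \geq 1$ and $k \geq 0$,
\begin{equation*}
\bigg\| F_N - \sum_{g=0}^k N^{2-2g} F_{Ng} \bigg\|_\varepsilon \leq \frac{(2k+2)!}{N^{2k}}.
\end{equation*}
In particular, for each fixed $k$ the left side is $o(N^{2-2k})$ as $N \to \infty$.
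\end{thm}

The last sentence is the estimate stated in \cite[Theorem 1.2]{Novak}. Since our bound holds for all $k$ and $N$ at once, taking $2k$ close to $N$ gives an error that is exponentially small in $N$.

\section{Finite $N$}
\label{sec:Finite}

In this section we fix $N$ and compute the first $N$ Taylor coefficients of $F_N$. The material is known, and we include the proofs for completeness.

\subsection{Coupling expansion}
By invariance of Haar measure, $I_N^{(2)}$ is unchanged when $A$ or $B$ is conjugated by a unitary matrix $V$. Likewise $I_N^{(1)}$ is unchanged by $(A,B) \mapsto (AV,V^{-1}B)$ and by simultaneous conjugation, and it is even in $\sqrt z$. These identities are holomorphic in $V$, so they hold for all invertible $V$. By density and continuity, we may therefore take $A$ and $B$ diagonal in \eqref{eqn:HCIZ}, and $A$ diagonal and $B=1$ in \eqref{eqn:BGW}. We do so from now on.

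Near $z=0$, write
\begin{equation}
I_N = 1+\sum_{d=1}^\infty \frac{z^d}{d!} I_N^d, \qquad \log I_N = \sum_{d=1}^\infty \frac{z^d}{d!} F_N^d.
\end{equation}
The polynomials $I_N^d$ and $F_N^d$ are homogeneous of degree $d$ in $a$, and also in $b$ when $m=2$. Expanding the exponentials gives
\begin{equation}
\label{eqn:Moments}
\begin{split}
I_N^{(1)d} &= \frac{N^{2d}}{d!} \int_{\U(N)} \Big(\sum_i a_i U_{ii}\Big)^d \Big(\sum_i \overline{U_{ii}}\Big)^d \dd U, \\
I_N^{(2)d} &= N^d \int_{\U(N)} \Big(\sum_{i,j} a_i b_j |U_{ij}|^2\Big)^d \dd U.
\end{split}
\end{equation}
In the first line, the terms with unequal powers of $U$ and $\overline U$ have dropped out by invariance under multiplication of $U$ by a phase.

\subsection{Monotone walks}
For $\pi$ in the symmetric group $\Sym(d)$, let $\ell(\pi)$ be its number of cycles, and let $p_\pi$ be the power sum indexed by its cycle type. A \emph{monotone walk} of length $r \geq 0$ is a tuple $(\rho;\tau_1,\dots,\tau_r)$, where $\rho \in \Sym(d)$ and the $\tau_i=(s_i\ t_i)$ are transpositions with $s_i<t_i$ and $t_1 \leq \dots \leq t_r$. It starts at $\rho$ and ends at $\sigma=\rho\tau_1\cdots\tau_r$. It is \emph{connected} if $\rho,\tau_1,\dots,\tau_r$ generate a transitive group. In that case the Riemann--Hurwitz formula says that
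\begin{equation}
\label{eqn:RH}
r = 2g-2+\ell(\rho)+\ell(\sigma)
\end{equation}
for an integer $g \geq 0$, the genus of the associated branched cover. The number of connected monotone walks of genus $g$ with $\rho$ of type $\alpha$ and $\sigma$ of type $\beta$ is $\mon_g(\alpha,\beta)$, and $\mon_g(\alpha)=\mon_g(\alpha,1^d)$.

\subsection{The stable range}
For $d \leq N$, the Weingarten formula \cite{Collins,CS} states that
\begin{equation}
\label{eqn:Weingarten}
\int_{\U(N)} \prod_{t=1}^d U_{i(t)j(t)} \overline{U_{i'(t)j'(t)}} \, \dd U = \sum_{\rho,\sigma \in \Sym(d)} \delta_{i,i'\rho}\, \delta_{j,j'\sigma} \Wg(\rho^{-1}\sigma),
\end{equation}
where $\sum_\pi \Wg(\pi)\pi$ is the inverse of the central element $\sum_\pi N^{\ell(\pi)}\pi$ of $\C\Sym(d)$. By a theorem of Jucys \cite{Jucys},
\begin{equation}
\label{eqn:Jucys}
\sum_{\pi \in \Sym(d)} N^{\ell(\pi)}\pi = \prod_{t=1}^d (N+J_t), \qquad J_t=\sum_{s<t}(s\ t).
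\end{equation}

\begin{thm}
\label{thm:Stable}
For $1 \leq d \leq N$ we have $F_N^d = \sum_{g \geq 0} N^{2-2g}F_{Ng}^d$.
\end{thm}

\begin{proof}
Substituting \eqref{eqn:Weingarten} into \eqref{eqn:Moments} gives
\begin{equation}
\label{eqn:WgSum}
I_N^d = N^d \sum_{\rho,\sigma \in \Sym(d)} p_\rho(a)\, q_\sigma \Wg(\rho^{-1}\sigma),
\end{equation}
where $q_\sigma=p_\sigma(b)$ if $m=2$, and $q_\sigma=N^d\delta_{\sigma,\mathrm{id}}$ if $m=1$. In both cases $q_\sigma$ is a product over the cycles of $\sigma$ of a function of their length.

Following \cite{MN}, invert each factor of \eqref{eqn:Jucys} by a geometric series. These series converge absolutely, since $J_t$ is a sum of fewer than $N$ permutations. We find that $I_N^d$ is the absolutely convergent sum, over all monotone walks on $\Sym(d)$, of the weights $(-1/N)^r p_\rho(a) q_\sigma$.

A monotone walk restricts to a connected monotone walk on each orbit of the group it generates, and its weight is the product of their weights. Conversely, connected monotone walks on the blocks of a set partition can be merged into a monotone walk in exactly one way, because steps in different blocks have different labels $t_i$. By the exponential formula, $F_N^d$ is therefore the total weight of the connected walks, for each $d \leq N$. Grouping these by genus with \eqref{eqn:RH} gives \eqref{eqn:Fg}.
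\end{proof}

\section{All $N$}
\label{sec:All}

In this section we find a zero-free polydisc for $I_N$ that does not depend on $N$. We first treat a general holomorphic action on $\SU(N)$.

\subsection{A zero-free theorem}
Let $|\cdot|_\op$ and $|\cdot|_\tr$ be the operator norm and the trace norm, so that $|\Tr XY| \leq |X|_\tr |Y|_\op$. Put
\begin{equation}
T = \{ Z \in \SL_N(\C) : |Z|_\op |Z^{-1}|_\op \leq 2 \}.
\end{equation}
Since $\det Z=1$, both $|Z|_\op$ and $|Z^{-1}|_\op$ lie in $[1,2]$ on $T$. The set $T$ is compact, contains $\SU(N)$, and is invariant under left and right multiplication by $\SU(N)$.

For a holomorphic function $f$ and $X \in \mathfrak{sl}_N(\C)$, set
\begin{equation}
\partial_X f(Z) = \frac{\dd}{\dd s}\Big|_{s=0} f(Ze^{sX}), \qquad |\nabla f| = \max_{|X|_\tr \leq 1} |\partial_X f|.
\end{equation}
Note that $\partial_X f$ is complex linear in $X$. Let $\Delta = \sum_\nu \partial_{X_\nu}^2$, where $(X_\nu)$ is an orthonormal basis of $\mathfrak{su}(N)$ for the inner product $-\Tr XY$. This operator commutes with left and right translation by $\SU(N)$.

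\begin{thm}
\label{thm:ZeroFree}
Let $S$ be holomorphic on $\SL_N(\C)$, with $|\nabla S| < N/12$ on $T$. Then $\int_{\SU(N)} e^{S} \dd U \neq 0$, and for every holomorphic $f$ on $\SL_N(\C)$,
\begin{equation*}
\bigg| \int_{\SU(N)} f e^{S} \dd U \bigg| \leq \max_T |f| \cdot \bigg| \int_{\SU(N)} e^{S} \dd U \bigg|.
\end{equation*}
\end{thm}

The proof occupies the next two subsections.

\subsection{Maximum principle}
The following lemma says that $\Delta$ pulls toward $\SU(N)$ with a strength proportional to $N$, which is enough to offset a complex drift of the same order.

\begin{lem}
\label{lem:Maximum}
Let $f$ be holomorphic near $T$, and suppose that the maximum of $\Re f$ over $T$ is attained at $Z$. Let $W \in \mathfrak{sl}_N(\C)$ satisfy $|\Tr WX| \leq \frac{N}{6}|X|_\tr$ for all $X \in \mathfrak{sl}_N(\C)$. Then
\begin{equation*}
\Re\,(\Delta f + \partial_W f)(Z) \leq 0.
\end{equation*}
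\end{lem}

\begin{proof}
Translating $f$ on either side by $\SU(N)$ only conjugates $W$ by a unitary matrix, which preserves the hypothesis. By the singular value decomposition we may thus assume $Z=\diag(x_1,\dots,x_N)$ with all $x_j>0$. Expand
\begin{equation}
f(Ze^Y) = f(Z) + \Tr PY + \tfrac12 Q(Y,Y) + O(|Y|_\op^3), \qquad Y \in \mathfrak{sl}_N(\C),
\end{equation}
with $P$ traceless and $Q$ symmetric and complex bilinear. We test maximality along curves in $T$.

\emph{First order.} For $X \in \mathfrak{su}(N)$, write $X'=Z^{-1}XZ$. The curves $Ze^{sX}$ and $e^{sX}Z=Ze^{sX'}$, with $s$ real, lie in $T$. So $\Re \Tr PX = \Re \Tr PX'=0$ for all such $X$, which means that $P$ and $ZPZ^{-1}$ are Hermitian. Hence $P$ commutes with $Z^2$, and so with $Z$. After conjugating by an element of $\SU(N)$ that commutes with $Z$, we may assume that $P$ is real and diagonal.

\emph{Second order.} For $j<l$, the matrices $X_\zeta=\zeta E_{jl}-\bar\zeta E_{lj}$ with $\zeta \in \{1,\ii\}$ have norm $\sqrt2$. Using them to build an orthonormal basis gives
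\begin{equation}
\Delta f(Z) = \sum_H Q(H,H) - 2\sum_{j<l} Q(E_{jl},E_{lj}),
\end{equation}
where $H$ runs over an orthonormal basis of the diagonal matrices in $\mathfrak{su}(N)$. The curve $Ze^{sH}$ shows that $\Re Q(H,H) \leq 0$. For the other terms, take $X=X_\zeta$ and use the curve
\begin{equation}
e^{sX}Ze^{sX} = Z\exp\Big( s(X'+X) + \tfrac{s^2}{2}[X',X] + O(s^3) \Big),
\end{equation}
which lies in $T$ and yields
\begin{equation}
\label{eqn:SecondOrder}
\Re Q(X'+X,X'+X) + \Re \Tr P[X',X] \leq 0.
\end{equation}
With $\kappa=x_l/x_j$, we have
\begin{equation*}
X'+X = (1+\kappa)\zeta E_{jl}-(1+\kappa^{-1})\bar\zeta E_{lj}, \qquad [X',X]=(\kappa^{-1}-\kappa)(E_{jj}-E_{ll}).
\end{equation*}
Average \eqref{eqn:SecondOrder} over $\zeta \in \{1,\ii\}$ and divide by $(1+\kappa)(1+\kappa^{-1})$. This gives
\begin{equation}
-2\Re Q(E_{jl},E_{lj}) \leq -\frac{x_j-x_l}{x_j+x_l}(P_{jj}-P_{ll}).
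\end{equation}
Summing over $j<l$ and adding $\Re \partial_Wf(Z)=\sum_j P_{jj}\Re W_{jj}$, we obtain
\begin{equation}
\label{eqn:Drift}
\Re\,(\Delta f+\partial_W f)(Z) \leq \Tr PM,
\end{equation}
where $M$ is the real traceless diagonal matrix with entries
\begin{equation}
M_{jj} = \Re W_{jj} - \sum_{n=1}^N \frac{x_j-x_n}{x_j+x_n}.
\end{equation}

\emph{The direction $M$ does not leave $T$.} All ratios $x_j/x_l$ are at most $2$. Suppose that $x_j=2x_l$. Then for each $n$ the number $y=x_n/x_l$ lies in $[1,2]$, and so
\begin{equation}
\frac{x_j-x_n}{x_j+x_n}-\frac{x_l-x_n}{x_l+x_n} = \frac{2y}{(y+1)(y+2)} \geq \frac13.
\end{equation}
The hypothesis with $X=E_{jj}-E_{ll}$ gives $|W_{jj}-W_{ll}| \leq N/3$. Therefore $M_{jj} \leq M_{ll}$ whenever $x_j=2x_l$, and $Ze^{sM} \in T$ for all small $s \geq 0$. Maximality now gives $\Tr PM \leq 0$, and \eqref{eqn:Drift} finishes the proof.
\end{proof}

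\subsection{Heat flow}
Let $K_t$ be the heat kernel of $\Delta$ on $\SU(N)$. The \emph{heat flow} of a holomorphic function $u_0$ on $\SL_N(\C)$ is
\begin{equation}
u_t(Z) = \int_{\SU(N)} u_0(ZU) K_t(U) \dd U, \qquad t>0.
\end{equation}
Each $u_t$ is holomorphic, and on each coset $Z\,\SU(N)$ this is the usual heat semigroup. Thus $u$ is continuous on $[0,\infty) \times \SL_N(\C)$, it is smooth and solves $\partial_t u=\Delta u$ for $t>0$, and
\begin{equation}
\label{eqn:Equilibrium}
\lim_{t \to \infty} u_t(1) = \int_{\SU(N)} u_0 \, \dd U.
\end{equation}
Since $K_t$ is a class function, $\partial_X u$ is the heat flow of $\partial_X u_0$. This holds for $X \in \mathfrak{su}(N)$, and hence by linearity for all $X \in \mathfrak{sl}_N(\C)$.

\begin{lem}
\label{lem:Ratio}
Let $u$ and $v$ be heat flows. If $u \neq 0$ and $|\nabla u| \leq \frac{N}{12}|u|$ at every point of $[0,\tau] \times T$, then $|v/u| \leq \max_T |v_0/u_0|$ on $[0,\tau] \times T$.
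\end{lem}

\begin{proof}
By the product rule, $w=v/u$ satisfies
\begin{equation}
\partial_t w = \Delta w + \partial_W w, \qquad W = W(t,Z) = \frac{2}{u}\sum_\nu (\partial_{X_\nu}u) X_\nu.
\end{equation}
As $\Tr WX = -2\,\partial_X u/u$, the matrix $W$ meets the hypothesis of Lemma \ref{lem:Maximum} at every point.

Let $\eta>0$. If $\Re w-\eta t$ attained its maximum over $[0,\tau] \times T$ at a point with $t>0$, then at that point $\partial_t \Re w \geq \eta$. But Lemma \ref{lem:Maximum} gives $\partial_t \Re w \leq 0$ there. So the maximum occurs at $t=0$, and letting $\eta \to 0$ gives $\Re w \leq \max_T |w_0|$. Apply this to $e^{\ii\theta}v$ for every real $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ZeroFree}]
Let $u$ be the heat flow of $e^S$, and put $c=\min_T|e^S|>0$ and $\mu=\max_T|\nabla S|<N/12$. We claim that
\begin{equation}
\label{eqn:Bootstrap}
|u| \geq c \quad\text{and}\quad |\nabla u| \leq \mu|u|
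\end{equation}
on $[0,\infty) \times T$. These inequalities hold at $t=0$. If the claim fails, then by continuity there is a largest $\tau$ such that they hold on $[0,\tau] \times T$. Since $c>0$, $\mu<N/12$ and $T$ is compact, the hypothesis of Lemma \ref{lem:Ratio} holds on $[0,\tau'] \times T$ for some $\tau'>\tau$. The lemma with $v=1$ gives the first inequality in \eqref{eqn:Bootstrap} up to time $\tau'$. With $v=\partial_X u$ and $|X|_\tr \leq 1$, it gives the second. This contradiction proves the claim.

By \eqref{eqn:Equilibrium}, $|\int e^S \dd U| \geq c$. Now apply Lemma \ref{lem:Ratio} with $v$ the heat flow of $fe^S$. It gives $|v_t(1)| \leq \max_T|f| \cdot |u_t(1)|$ for all $t$, and we let $t \to \infty$.
\end{proof}

\begin{cor}
\label{cor:Log}
Let $S$ be holomorphic on $\SL_N(\C)$, with $|S| \leq 4N^2$ and $|\nabla S| \leq 4N$ on $T$. Then on the disc $|s| \leq 1/50$ we have $\int_{\SU(N)} e^{sS} \dd U = e^{G(s)}$, where $G$ is holomorphic, $G(0)=0$, and $|G| \leq 2N^2/25$.
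\end{cor}

\begin{proof}
Since $4/50<1/12$, Theorem \ref{thm:ZeroFree} applies to $sS$. So the integral has no zeros on the disc, and taking $f=S$ gives $|G'| \leq 4N^2$.
\end{proof}

\subsection{Stable nonvanishing}
We now return to the two integrals over $\U(N)$. Haar measure on $\U(N)$ is the law of $e^{\ii\theta}U$, with $\theta$ uniform on $[0,2\pi]$ and $U$ an independent Haar element of $\SU(N)$.

\begin{thm}
\label{thm:Nonvanishing}
Let $\delta_1=10^{-4}$ and $\delta_2=1/50$. For all $N \geq 1$, the integral $I_N^{(m)}$ has no zeros on $\D_N(\delta_m)$, and $\|F_N^{(m)}\|_{\delta_m} \leq N^2$.
\end{thm}

\begin{proof}
The diagonal matrices $A$ and $B$ have operator norm at most one.

For $m=2$ the integrand does not depend on $\theta$. The action $S(Z)=N\Tr AZBZ^{-1}$ has $\partial_X S = N\Tr X[B,Z^{-1}AZ]$. Hence $|S| \leq 2N^2$ and $|\nabla S| \leq 4N$ on $T$, and Corollary \ref{cor:Log} gives the result.

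For $m=1$, let $S_\theta(Z)=N\Tr(e^{\ii\theta}AZ+e^{-\ii\theta}Z^{-1})$. Then $\partial_X S_\theta = N\Tr X(e^{\ii\theta}AZ-e^{-\ii\theta}Z^{-1})$, so Corollary \ref{cor:Log} applies again. Call the resulting logarithm $G_\theta$. With $z=s^2$,
\begin{equation}
\label{eqn:Center}
I_N^{(1)} = e^{G_0(s)} \int_0^{2\pi} e^{G_\theta(s)-G_0(s)} \frac{\dd\theta}{2\pi}.
\end{equation}
The coefficient of $s^n$ in $e^{G_\theta(s)}$ is a linear combination of the terms
\begin{equation}
e^{\ii(j-l)\theta} \int_{\SU(N)} (\Tr AU)^j (\Tr U^{-1})^l \dd U, \qquad j+l=n.
\end{equation}
Replacing $U$ by $e^{2\pi\ii/N}U$ shows that such a term vanishes unless $N$ divides $j-l$. For $n<N$ this forces $j=l$, so the coefficient does not depend on $\theta$. Thus $G_\theta-G_0$ vanishes to order at least $N$ at $s=0$, and the Schwarz lemma gives
\begin{equation}
|G_\theta(s)-G_0(s)| \leq \frac{4N^2}{25}\,2^{-N} < \frac15, \qquad |s| \leq \frac{1}{100}.
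\end{equation}
For these $s$, the integral in \eqref{eqn:Center} is within $e^{1/5}-1<1/4$ of $1$. It is therefore nonzero, and its principal logarithm has modulus less than $1/3$. Hence $I_N^{(1)} \neq 0$ and $|F_N^{(1)}| \leq 2N^2/25+1/3 \leq N^2$ for $|z| \leq 10^{-4}$.
\end{proof}

In particular, $F_N^{(m)}$ is holomorphic on a neighborhood of $\D_N(\delta_m)$. Cauchy's estimate gives
\begin{equation}
\label{eqn:Cauchy}
\frac{1}{d!}\|F_N^{(m)d}\| \leq N^2 \delta_m^{-d} \qquad \text{for all } d,N \geq 1.
\end{equation}

\section{Large $N$}
\label{sec:Large}

In this section we combine Theorem \ref{thm:Stable} with \eqref{eqn:Cauchy}, first to bound the Hurwitz numbers and then to prove Theorem \ref{thm:Main}.

\subsection{Summability in all genera}
Put
\begin{equation}
h_g^d = \frac{1}{d!}\sum_{\alpha,\beta \vdash d} \mon_g(\alpha,\beta).
\end{equation}
Since $\|p_\alpha\|=N^{\ell(\alpha)}$, we have $\|F_{Ng}^d\|/d! \leq h_g^d$ for both integrals. To bound $h_g^d$, we evaluate the HCIZ free energy with $N=d$ at a point where all the signs in \eqref{eqn:Fg} cancel.

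\begin{thm}
\label{thm:Summability}
For every $d \geq 1$, we have $\sum_{g \geq 0} d^{-2g}h_g^d \leq 3200^d$.
\end{thm}

\begin{proof}
Define $a_1,\dots,a_d \in \C$ by factoring the degree $d$ Taylor polynomial of $(1-x)^{-d}$:
\begin{equation}
\label{eqn:Truncation}
\prod_{j=1}^d (1-a_jx) = \sum_{n=0}^d \binom{d+n-1}{n}x^n.
\end{equation}
Taking logarithms shows that $\sum_j a_j^n=-d$ for $1 \leq n \leq d$. For $|x| \leq 1/8$, the omitted tail of the Taylor series has modulus at most
\begin{equation}
\sum_{n>d} 2^{d+n}8^{-n} < 2^{-d} < (8/9)^d \leq |1-x|^{-d}.
\end{equation}
So \eqref{eqn:Truncation} has no zeros in this disc, and all $|a_j| \leq 8$.

Take $N=d$ and $b=a$. Then $p_\alpha(a)/N^{\ell(\alpha)}=(-1)^{\ell(\alpha)}$ for every $\alpha \vdash d$. Theorem \ref{thm:Stable}, homogeneity and \eqref{eqn:Cauchy} give
\begin{equation*}
\sum_{g \geq 0} d^{2-2g}h_g^d = \frac{1}{d!}F_d^{(2)d}(a,a) \leq \frac{64^d}{d!}\|F_d^{(2)d}\| \leq 64^d \cdot d^2 \cdot 50^d. \qedhere
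\end{equation*}
\end{proof}

\subsection{Topological expansion}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Nonvanishing is Theorem \ref{thm:Nonvanishing}. Put $C=10^4$, so that $C\varepsilon=1/10$. By \eqref{eqn:Cauchy} and Theorem \ref{thm:Summability}, for all $d$ and $N$,
\begin{equation}
\label{eqn:TwoBounds}
\frac{\|F_N^d\|}{d!} \leq N^2C^d \quad\text{and}\quad \sum_{g \geq 0} d^{-2g}\frac{\|F_{Ng}^d\|}{d!} \leq C^d.
\end{equation}
Since $d^n \leq n!\,e^d$, we also have
\begin{equation}
\label{eqn:Sum}
\sum_{d \geq 1} d^n 10^{-d} \leq \frac{n!}{2}, \qquad n \geq 0.
\end{equation}
By \eqref{eqn:TwoBounds}, $\|F_{Ng}^d\|/d! \leq d^{2g}C^d$. So $F_{Ng}$ converges uniformly on $\D_N(2\varepsilon)$, and by homogeneity on a neighborhood of $\D_N(\varepsilon)$. By \eqref{eqn:Sum}, $\|F_{Ng}\|_\varepsilon \leq (2g)!$.

Fix $k \geq 0$, and let
\begin{equation}
R_d = \frac{1}{d!}\bigg\| F_N^d - \sum_{g=0}^k N^{2-2g}F_{Ng}^d \bigg\|.
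\end{equation}
If $d \leq N$, then Theorem \ref{thm:Stable} and \eqref{eqn:TwoBounds} give
\begin{equation}
R_d \leq N^2 \sum_{g>k} \Big(\frac dN\Big)^{2g} d^{-2g}\frac{\|F_{Ng}^d\|}{d!} \leq N^2\Big(\frac dN\Big)^{2k+2}C^d.
\end{equation}
If $d>N$, then the triangle inequality and \eqref{eqn:TwoBounds} give
\begin{equation}
R_d \leq N^2C^d + N^2\sum_{g \leq k} \Big(\frac dN\Big)^{2g} d^{-2g}\frac{\|F_{Ng}^d\|}{d!} \leq 2N^2\Big(\frac dN\Big)^{2k+2}C^d.
\end{equation}
Summing over $d$ and using \eqref{eqn:Sum},
\begin{equation*}
\bigg\| F_N - \sum_{g=0}^k N^{2-2g}F_{Ng} \bigg\|_\varepsilon \leq \sum_{d \geq 1} \varepsilon^d R_d \leq \frac{2}{N^{2k}}\sum_{d \geq 1} d^{2k+2}10^{-d} \leq \frac{(2k+2)!}{N^{2k}}. \qedhere
\end{equation*}
\end{proof}

\begin{remark}
Beyond its main theorem, \cite{Novak} considers a third function
\begin{equation*}
I_N^{(0)} = \sum_{\ell(\lambda) \leq N} (zN^2)^{|\lambda|} \prod_{\Box \in \lambda} \frac{1}{h(\Box)^2(1+c(\Box)/N)},
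\end{equation*}
where $h$ and $c$ are hook length and content, with $F_{Ng}^{(0)d}=\mon_g(1^d,1^d)$. The same proof covers it. With $z=s^3$, Schur orthogonality gives
\begin{equation*}
I_N^{(0)} = \int_{\U(N)^2} e^{sN\Tr(UV+U^{-1}+V^{-1})} \dd U \dd V.
\end{equation*}
For $d \leq N$ we have $I_N^{(0)d}=N^{3d}\Wg(\mathrm{id})$. This is \eqref{eqn:WgSum} with both endpoints at the identity, so Theorem \ref{thm:Stable} holds.

Theorem \ref{thm:ZeroFree} holds on $\SU(N)^2$, with $T^2$ in place of $T$ and the gradient bound imposed in each variable: use the sum of the two Laplacians, and apply Lemma \ref{lem:Maximum} to one variable at a time. For any choice of the two central phases, the present action has $|S| \leq 8N^2$ and gradients at most $6N$. So the conclusion of Corollary \ref{cor:Log} holds for $|s| \leq 1/100$.

The integral of $(\Tr UV)^j(\Tr U^{-1})^l(\Tr V^{-1})^n$ over $\SU(N)^2$ vanishes unless $j \equiv l \equiv n \pmod N$. Hence the coefficients of degree less than $N$ in $s$ do not depend on the phases. The Schwarz lemma argument then gives nonvanishing and $|F_N^{(0)}| \leq N^2$ for $|s| \leq 1/200$. The last proof now applies with $C=10^7$ and $\varepsilon=10^{-8}$.
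\end{remark}

\end{document}
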